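\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lemma}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\w}{\widetilde}

\begin{document}

\title[Mean values along a dense orbit and Riemann sums]{Mean values over isolated intersections with a dense orbit and Riemann sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Soprunova found an integral formula for the mean value of a bounded subanalytic function over the isolated intersections of a subanalytic subset of the real torus with a dense linear orbit. Her proof rests on Weyl's equidistribution law. We give a short proof that uses no equidistribution theorem, ergodic theory or Fourier analysis: after a rescaling, the sum to be averaged is a Riemann sum. The proof also shows that the convergence is uniform in the starting point of the orbit and that the averaging domain need only be Jordan measurable.
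\end{abstract}

\maketitle

\section{Motivation and Summary}

A system of trigonometric polynomials or exponential sums with real frequencies may have infinitely many isolated zeros. The sum of a function over these zeros then has to be replaced by a mean value, and the first question is whether this mean value exists.

E.~Soprunova \cite{So} met this question while working toward an exponential version of the Gelfond--Khovanskii formula. She viewed the zeros as the intersections of a subanalytic subset of a torus with a dense orbit. Her main theorem \cite[Theorem 3.4]{So} says that the mean value over such intersections exists and equals a weighted transversal volume. Her results on trigonometric polynomials and exponential sums are deduced from it.

The proof in \cite{So} cuts the subanalytic set into cells and selects the relevant ones by examining their closures. Each selected cell is thickened along the orbit to produce a function on the torus, and a multidimensional form of Weyl's equidistribution law is applied to this function. A covering estimate then controls the error that the thickening creates near the boundary of the averaging domain.

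We count the intersections directly. Those that come from one cell are indexed by points of a lattice. Contract this lattice along the orbit by the same factor by which the averaging domain was dilated. Because the orbit is dense, the contracted lattice becomes fine in \emph{all} directions, so the sum over the intersections is a Riemann sum. This removes Weyl's law, the thickening and the boundary estimate. We also discard the non-isolated intersections before cutting into cells, so closures of cells play no role. Apart from elementary integration theory, the proof uses only the textbook facts about subanalytic sets stated in the Appendix.

{\it Remarks.}
The closest earlier work outside \cite{So} belongs to the theory of quasicrystals, where passing between sections of a periodic set and projections of lattice points is standard (see, for example, \cite{ODK}). For $H=0$ and $f$ the indicator function of a product, Lemma~\ref{L:riemann} below is the Euclidean density formula for cut-and-project sets. Versions of that formula were proved by Y.~Meyer \cite{Me} by Poisson summation, by M.~Schlottmann \cite{Sch} geometrically, and by R.~Moody \cite{Mo} dynamically; see \cite[Section 3]{HR} for the history. The covering of the torus by one thin box, which we reprove, is a known lemma \cite[Lemma II.10]{Me}, \cite[Lemma 2.3]{HR} and also underlies Schlottmann's argument. Counting lattice points by attaching a tile to each of them goes back to Gauss. Lattice points in domains stretched along a subspace are studied in \cite{KY}, and related integral formulas for almost periodic point sets appear in \cite{La,AV}. Our contribution is to recognize Soprunova's sum as a Riemann sum in which the shape of a cell along the orbit affects only the choice of sample points.

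\section{Averaging over isolated intersections with a dense orbit}

We recall the setting of \cite{So} and state the theorem. Let $\pi:\R^N\to\T^N=\R^N/\Z^N$ be the quotient map, let $n<N$, and put $m=N-n$. Fix an injective linear map $\Phi:\R^n\to\R^N$ and a point $a\in\R^N$ such that the orbit $\mathcal O=\pi(a+\Phi(\R^n))$ is dense in $\T^N$. The orbits through other points are translates of $\mathcal O$, so they are dense too.

Let $\w V\subset\T^N$ be subanalytic, and let $\w T:\w V\to\R$ be a bounded function with subanalytic graph. (Complex values are handled by taking real and imaginary parts.) Put
$$V=\{u\in\R^n:\pi(a+\Phi(u))\in\w V\},\qquad T(u)=\w T(\pi(a+\Phi(u))).$$
For a bounded set $\Omega\subset\R^n$ of positive volume and $\lambda>0$, write $S_\Omega(\lambda)$ for the sum of $T(u)$ over all isolated points $u$ of $V$ lying in $\lambda\Omega$. We will see that there are only finitely many such points.

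\begin{Def}
The {\it mean value} of $\w T$ over the isolated intersections of $\w V$ with $\mathcal O$ is
$M_\Omega=\lim_{\lambda\to\infty}S_\Omega(\lambda)/\Vol(\lambda\Omega)$.
\end{Def}

Let $p$ be the orthogonal projection of $\R^N$ onto $L=\Phi(\R^n)^\perp$. Give $L$ the volume form
$$\omega(v_1,\dots,v_m)=\det(v_1,\dots,v_m,\Phi(e_1),\dots,\Phi(e_n)).$$
On the torus, $p$ is defined locally up to an additive constant, so $p^*\omega$ makes sense there. Consider three nested subsets of $\w V$.
\begin{enumerate}
\item $\w V_0$ consists of those $\varphi\in\w V$ with $\varphi+\pi(\Phi(u))\notin\w V$ for all sufficiently small $u\ne0$.
\item $\w V_1$ consists of the points of $\w V_0$ near which $\w V_0$ is an $m$-dimensional $C^1$-submanifold.
\item $M_m(\w V)$ consists of the points of $\w V_1$ at which $p|_{\w V_1}$ is a local diffeomorphism.
\end{enumerate}
The manifold $M_m(\w V)$ is oriented by $p^*\omega$.

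\begin{Def}
The number $\int_{M_m(\w V)}\w T\,p^*\omega$ is called the {\it $\mathcal O$-transversal $\w T$-weighted volume} of $\w V$.
\end{Def}

\begin{Th}\label{T:general}
Let $\Omega\subset\R^n$ be a bounded set of positive volume whose boundary has measure zero. Then $M_\Omega$ exists and
$$M_\Omega=\int_{M_m(\w V)}\w T\,p^*\omega .$$
The convergence is uniform in $a$.
\end{Th}

In \cite[Theorem 3.4]{So} the boundary $\partial\Omega$ is assumed to have fractal dimension less than $n$. This means that, for some $\delta>0$, it can be covered by $O(\epsilon^{\delta-n})$ balls of radius $\epsilon$ as $\epsilon\to0$. These balls have total volume $O(\epsilon^\delta)$, so $\partial\Omega$ has measure zero. Hence Theorem~\ref{T:general} contains Soprunova's theorem. Its proof occupies Section~\ref{S:proof}.

\section{Zeros of trigonometric polynomials}

Before the proof we illustrate the theorem. Let $V\subset\R^n$ be a finite union of finite intersections of sets $\{T_j=0\}$ and $\{T_j>0\}$, where each $T_j$ is a real-valued finite linear combination of functions $\exp 2\pi i\beta u$, $\beta\in\R^n$. Let $\mathcal A$ be the group generated by the frequencies $\beta$ that occur. The following statement is obtained in \cite[Section 4]{So}, where the vanishing is proved when no nonzero integer multiple of $\alpha$ lies in $\mathcal A$. We use the same lift to a torus, and deduce the vanishing from the fact that $M_\Omega$ does not depend on $a$.

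\begin{Cor}
Let $\Omega$ be as in Theorem~\ref{T:general} and let $\alpha\in\R^n$. The mean value of $\exp 2\pi i\alpha u$ over the isolated points of $V$ exists, and it is zero if $\alpha\notin\mathcal A$.
\end{Cor}

\begin{proof}
Choose a finitely generated group $\mathcal A'\subset\R^n$ of rank $N>n$ containing $\mathcal A$, $\alpha$ and $\Z^n$, and let $A_1,\dots,A_N$ be a basis of it. The map $\Phi(u)=(A_1u,\dots,A_Nu)$ is injective. By Kronecker's theorem, linear independence of the $A_k$ over $\Z$ implies that its orbits are dense. For $\beta=\sum l_kA_k\in\mathcal A'$ put $E_\beta(\varphi)=\exp 2\pi i\sum l_k\varphi_k$. Replacing each $\exp 2\pi i\beta u$ by $E_\beta$ in the description of $V$ defines a subanalytic set $\w V\subset\T^N$. Theorem~\ref{T:general} with $\w T=E_\alpha$ and $a=0$ gives the existence.

If $\alpha\notin\mathcal A$, there is a homomorphism $\chi:\mathcal A'\to\R/\Z$ that vanishes on $\mathcal A$ but not at $\alpha$, since $\mathcal A'/\mathcal A$ is a direct sum of cyclic groups. Start the orbit at $(\chi(A_1),\dots,\chi(A_N))$ instead of the origin. This multiplies the restriction of $E_\beta$ by $\exp 2\pi i\chi(\beta)$. Thus $V$ is unchanged and $T$ is multiplied by a constant different from $1$. By the theorem the mean value is unchanged, so it is zero.
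\end{proof}

\section{Proof of Theorem~\ref{T:general}}\label{S:proof}

Choose a basis $B^1,\dots,B^m$ of $L$ with $\omega(B^1,\dots,B^m)=1$. Denote the point $\sum y_iB^i+\Phi(x)$ of $\R^N$ by $(y,x)\in\R^m\times\R^n$. In these coordinates $\Phi(u)=(0,u)$, $p(y,x)=y$, $\omega=dy$, and Lebesgue measure is $dy\,dx$. We measure distances in the new coordinates. The lattice $\Z^N$ and the cubes $I=[0,1)^N$ and $J=(-1,2)^N$ always refer to the original ones.

\subsection{Riemann sums}

\begin{Lemma}\label{L:riemann}
Let $f:\R^m\times\R^n\to\R$ be bounded, of bounded support, and continuous almost everywhere. Let $H:\R^m\to\R^n$ be any bounded map. Then, uniformly in $a$,
\begin{equation}\label{e:riemann}
\lim_{\lambda\to\infty}\ \frac1{\lambda^n}\sum_{(y,x)\in a+\Z^N}f\Bigl(y,\frac{H(y)-x}{\lambda}\Bigr)=\int_{\R^N}f .
\end{equation}
\end{Lemma}

\begin{proof}
Fix $0<\epsilon<1$ and put $P_R=\{(y,x):|y|<\epsilon,\ |x|<R\}$. The orbit $\pi(\{y=0\})$ is dense, so the increasing open sets $\pi(P_R)$, $R>0$, cover the torus. By compactness $\pi(P_R)=\T^N$ for some $R$. Enumerate $\Z^N$, and shift each point of $I$ by the first integer vector that takes it into $P_R$. The result is a Borel set $F\subset P_R$ of volume $1$ whose translates $z+F$, $z\in a+\Z^N$, partition $\R^N$.

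The map $(y,x)\mapsto(y,-x/\lambda)$ turns these translates into tiles $F_z$ of volume $\lambda^{-n}$, which again partition $\R^N$. Suppose that $\lambda>(R+\sup|H|)/\epsilon$. Then for $z=(y,x)$ every point of $F_z$ is at distance less than $2\epsilon$ from the sample point $(y,(H(y)-x)/\lambda)$. Comparing tile by tile, we see that the normalized sum in \eqref{e:riemann} differs from $\int f$ by at most
$$\int_{\R^N}\osc_{2\epsilon}f(w)\,dw,$$
where $\osc_{2\epsilon}f(w)$ is the oscillation of $f$ on the open ball of radius $2\epsilon$ about $w$. The integrand is at most $2\sup|f|$, vanishes outside a fixed ball, and tends to zero with $\epsilon$ wherever $f$ is continuous. By dominated convergence the integral tends to zero with $\epsilon$. Neither this bound nor the condition on $\lambda$ involves $a$.
\end{proof}

\subsection{The mean value}

\begin{proof}[Proof of Theorem~\ref{T:general}]
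{\it Cutting $\w V_0$ into graphs.}
Put $X=\pi^{-1}(\w V)\cap J$ and $W=\pi^{-1}(\w V_0)\cap J$. Since $J$ is open,
$$W=\{(y,x)\in X:\ \exists r>0\ \ \forall x'\ \ (0<|x'-x|<r\Rightarrow(y,x')\notin X)\}.$$
By Theorem~\ref{T:closure}, the set $W$ and the graph of $\w T\circ\pi$ over it are globally subanalytic. Use Theorem~\ref{T:cells}, with the coordinates ordered as $(y,x)$, to decompose $\R^N$ so that $W$ and $W\cap I$ are unions of cells and $\w T\circ\pi$ is continuous on each cell of $W$. The fibers of $W$ over $\R^m$ are discrete. Hence each cell of $W$ is the graph of a $C^1$ map over a cell of the induced decomposition of $\R^m$. Let $U$ be the union of the open cells of $\R^m$. Its complement has measure zero.

Let $C_1,\dots,C_s$ be the cells of $W\cap I$. Write $C_j$ as the graph of $H_j:D_j\to\R^n$, and put $t_j(y)=\w T(\pi(y,H_j(y)))$. Extend $H_j$ and $t_j$ by zero outside $D_j$. Both are bounded and have bounded support. Moreover, $t_j$ is continuous on $U$, since an open cell either equals $D_j$ or misses it.

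\smallskip
{\it Counting.}
A point $u$ is an isolated point of $V$ exactly when $\pi(a+\Phi(u))\in\w V_0$. For every $u$ there is a unique $(y,x)\in a+\Z^N$ with $(y,x+u)\in I$. Thus $u$ is an isolated point of $V$ exactly when $(y,x+u)$ lies in one of the disjoint cells $C_j$, that is, when
$$y\in D_j,\qquad u=H_j(y)-x .$$
In that case $T(u)=t_j(y)$. So the isolated points of $V$ correspond bijectively to the pairs consisting of an index $j$ and a point $(y,x)\in a+\Z^N$ with $y\in D_j$. Only finitely many pairs give $u\in\lambda\Omega$, because $D_j$, $H_j$ and $\Omega$ are bounded. We obtain the identity
$$S_\Omega(\lambda)=\sum_{j=1}^s\ \sum_{(y,x)\in a+\Z^N}t_j(y)\,\mathbf 1_\Omega\Bigl(\frac{H_j(y)-x}{\lambda}\Bigr).$$
The function $f(y,x)=t_j(y)\mathbf 1_\Omega(x)$ is continuous on the open set $U\times(\R^n\setminus\partial\Omega)$ of full measure. Lemma~\ref{L:riemann} therefore gives, uniformly in $a$,
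\begin{equation}\label{e:limit}
\lim_{\lambda\to\infty}\frac{S_\Omega(\lambda)}{\lambda^n\Vol(\Omega)}=\sum_{j=1}^s\int_{D_j}t_j(y)\,dy .
\end{equation}

\smallskip
{\it Identifying the limit.}
Over an open cell of $\R^m$ the set $W$ is a finite union of disjoint $C^1$ graphs, so near each of its points it coincides with one of them. Also, $W$ is open in $\pi^{-1}(\w V_0)$. Hence the disjoint sets $\pi(C_j)$ with $D_j$ open are open subsets of $M_m(\w V)$, and the integral of $\w T\,p^*\omega$ over such a set is $\int_{D_j}t_j\,dy$. The rest of $M_m(\w V)$, lifted to $I$, lies over the null set $\R^m\setminus U$. Since $y$ is a local coordinate on the lift of $M_m(\w V)$, this rest has measure zero in $M_m(\w V)$. The terms of \eqref{e:limit} with $D_j$ not open vanish as well. Thus the right-hand side of \eqref{e:limit} equals $\int_{M_m(\w V)}\w T\,p^*\omega$.
\end{proof}

\section{Appendix: Subanalytic sets and cell decomposition}

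A subset of $\R^k$ is {\it globally subanalytic} if it is subanalytic in $\R P^k$. The following consequence of Gabrielov's complement theorem can be found in \cite{vdD1}.

\begin{Th}\label{T:closure}
Semialgebraic sets and bounded subanalytic subsets of $\R^k$ are globally subanalytic. The class of globally subanalytic sets is closed under finite unions, complements, products and linear images. Consequently, it contains every set defined from its members by a finite formula with logical connectives and quantifiers over real variables.
\end{Th}

\begin{Def}
{\it Cells} and {\it decompositions} are defined inductively, starting from the one-point space $\R^0$. A cell in $\R^{k+1}$ is a graph $\{(v,r):v\in D,\ r=g(v)\}$ or a band $\{(v,r):v\in D,\ g(v)<r<h(v)\}$ over a cell $D\subset\R^k$. Here $g<h$ are $C^1$ functions on $D$ with globally subanalytic graphs, and a band may have $g\equiv-\infty$ or $h\equiv+\infty$. A decomposition of $\R^{k+1}$ is a partition into finitely many cells whose projections make up a decomposition of $\R^k$.
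\end{Def}

We used two immediate consequences of this definition. First, a cell built only from bands is open, and any other cell has measure zero by Fubini's theorem. Second, a cell in $\R^m\times\R^n$ with discrete fibers over $\R^m$ is the graph of a $C^1$ map on its projection, since a band among the last $n$ steps would make the fibers uncountable.

\begin{Th}[{\cite[Chapter 7, (3.2)]{vdD2}}]\label{T:cells}
Let $X_1,\dots,X_l\subset\R^k$ be globally subanalytic, and let $g:X_1\to\R$ have a globally subanalytic graph. Then $\R^k$ has a decomposition in which every $X_i$ is a union of cells and $g$ is $C^1$ on every cell contained in $X_1$.
\end{Th}

\end{document}
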